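\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Ga{\Gamma} \def\l{\langle} \def\r{\rangle} \def\eps{\varepsilon}
\def\A{{\rm A}} \def\Sy{{\rm S}} \def\M{{\rm M}} \def\soc{{\rm soc}}
\def\GL{{\rm GL}} \def\SL{{\rm SL}} \def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}}
\def\Sp{{\rm Sp}} \def\SU{{\rm SU}} \def\SO{{\rm SO}} \def\POm{{\rm P}\Omega}
\def\KK{\mathbb K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Highly arc-transitive digraphs]{Highly arc-transitive digraphs of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 20B25, 20D06, 05C25.}

\begin{abstract}
Chen and Praeger asked which families of finite simple groups act on connected $s$-arc-transitive digraphs with $s$ unbounded. In this paper, we prove that these are exactly the families containing alternating groups of unbounded degree or classical groups of unbounded dimension, and that the largest $s$ grows linearly with the degree or dimension. For a classical simple group of rank $\ell$ we obtain $s\le 3\ell$, and this bound is attained for every $\ell$. We also solve two further problems of Chen and Praeger, on product actions and diagonal actions.
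\end{abstract}

\maketitle

\noindent{\sc Keywords.} {\footnotesize $s$-arc-transitive digraph, simple group, quasiprimitive group, homogeneous factorization}

\section{Introduction}

In this paper a {\it digraph} $\Ga$ consists of a finite set $V\Ga$ of vertices and an irreflexive antisymmetric relation $\to$ on it, and an {\it $s$-arc} is a walk $v_0\to v_1\to\cdots\to v_s$. If a group $G$ acts on $\Ga$ and is transitive both on vertices and on $s$-arcs, then $\Ga$ is called {\it $(G,s)$-arc-transitive}. The number of out-neighbours of a vertex is then the {\it valency} of $\Ga$. A transitive permutation group is {\it quasiprimitive} if all its nontrivial normal subgroups are transitive. It is {\it bi-quasiprimitive} if they all have at most two orbits and one of them has two.

Weiss \cite{Weiss} showed that $s\le7$ for finite $s$-arc-transitive undirected graphs of valency at least three. For digraphs there is no such bound \cite{Praeger89}, even if the group is required to be alternating or symmetric \cite{CLP}. The upper bounds in the literature concern vertex-primitive groups. There $s\le2$ is known for several families, including linear groups \cite{GLX}, alternating and symmetric groups \cite{PWY,CCGLPX}, and exceptional groups \cite{CY}.

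Chen and Praeger \cite{CP} recently showed that the general theory depends on the much larger class of quasiprimitive almost simple groups. Suppose that a connected $(G,s)$-arc-transitive digraph with $s\ge6$ has no directed cycle of length at least three as a normal quotient. They proved that some composition factor of $G$ is then the socle of a quasiprimitive group which is $(\lfloor s/2\rfloor-1)$-arc-transitive on a connected digraph. This led them to the following question \cite[Problem 1]{CP}.

\vskip0.1in
\noindent{\bf Question A.} For which families of nonabelian simple groups $T$ is $s$ unbounded among the connected $(G,s)$-arc-transitive digraphs with $G$ vertex-quasiprimitive of socle $T$?
\vskip0.1in

Alternating groups form such a family \cite{CLP,CP}, and examples for special linear groups of large dimension are announced in \cite{CP}. We answer Question A by bounding $s$ from both sides. The {\it rank} of a classical group will mean the rank of the ambient algebraic group, and its {\it dimension} that of the natural module.

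\begin{theorem}\label{Thm-1}
Let $T$ be a finite nonabelian simple group, and let $\Ga$ be a connected $(T,s)$-arc-transitive digraph.
\begin{itemize}
\item[(a)] If $T=\A_n$, then $s\le 3n/4$.
\item[(b)] If $T$ is classical of rank $\ell$, then $s\le3\ell$. For each $\ell\ge1$ and each prime $p\equiv1\pmod{16}$, equality holds for some $\Ga$ with $T=\Omega_{2\ell+1}(p)$.
\item[(c)] If $T$ has a nontrivial irreducible projective representation of degree $d$ over the algebraic closure of a finite field, then $s\le(5d-3)/2$. In particular, $s\le618$ if $T$ is an exceptional group of Lie type.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Thm-2}
Let $T$ be $\A_n$ or a classical simple group of dimension $n$, and let $2\le s\le n/2-3$. Then there is a connected $(T,s)$-arc-transitive digraph.
\end{theorem}

\begin{corollary}\label{Cor}
A family of simple groups has the property in Question~A if and only if it contains alternating groups of unbounded degree or classical groups of unbounded dimension.
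\end{corollary}

Problem 1 of \cite{CP} also asks which individual groups $T$ occur with $s\ge3$. By Theorem~\ref{Thm-2}, all alternating and classical groups with $n\ge12$ do. We do not decide this in general for the remaining groups.

Our next two results settle Problems 2 and 3 of \cite{CP}, the former positively and the latter negatively. The quasiprimitive types PA (product action), SD (simple diagonal) and CD (compound diagonal) are recalled in Section 6.

\begin{theorem}\label{Thm-3}
For all $m,s\ge2$ there is a connected $(G,s)$-arc-transitive digraph $\Ga$ such that $G$ is vertex-quasiprimitive of type {\rm PA} with socle $T^m$, but the action on $V\Ga$ is not a product action on a set $V_0^m$.
\end{theorem}

\begin{theorem}\label{Thm-4}
Let $\Ga$ be a connected bipartite $(G,4)$-arc-transitive digraph, where $G\le{\rm Aut}\,\Ga$ is bi-quasiprimitive on vertices. Let $G^+$ be the stabilizer of a part $\Delta$ of the bipartition. Then the group induced by $G^+$ on $\Delta$ is not quasiprimitive of type {\rm SD} or {\rm CD}.
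\end{theorem}

The method comes from the work of Pan, Wu and Yin \cite{PWY}, which builds on \cite{GLX,GX}. One reads $s$-arc-transitivity as a sequence of factorizations whose two factors are conjugate under an element $g$. A comparison of $r$-parts of orders, for a suitable prime $r$, then forces $g$ to preserve some canonical subgroup. In \cite{PWY} such subgroups are read off from the list of maximal subgroups. Our vertex stabilizers are arbitrary, so we first push the factorizations down to Sylow subgroups. We then take the subgroup generated by the elements close to the identity, as in the proofs of Jordan's theorem by Bieberbach and Frobenius. For the defining prime we use fixed spaces instead. Theorem~\ref{Thm-4} uses the projection argument for wreath products from \cite{GLX,PWY}.

The paper is organized as follows. Section 2 contains preliminary results. Sections 3 and 4 bound $s$ for linear groups, according to the prime divisors of the valency. Section 5 gives the constructions and completes the proofs of Theorems~\ref{Thm-1} and \ref{Thm-2}. Theorems~\ref{Thm-3} and \ref{Thm-4} are proved in Section 6.

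\section{Preliminaries}

For a finite group $G$, a positive integer $n$ and a prime $r$, we use the following notation.

\vskip0.05in
$\pi(G)$: the set of primes dividing $|G|$.

$n_r$: the largest power of $r$ dividing $n$.

$O_r(G)$: the largest normal $r$-subgroup of $G$.
\vskip0.05in

The first part of the next lemma follows from Legendre's formula. The second follows from the main theorem of \cite{KP}.

\begin{lemma}\label{Sym}
We have $(n!)_r\le r^{(n-1)/(r-1)}$. Every $2$-subgroup of $\Sy_n$ is generated by at most $n/2$ elements.
\end{lemma}

We need three consequences of the classification of finite simple groups. The first is read off from \cite[Theorem 1]{Guralnick}.

\begin{proposition}\label{Gur}
In a nonabelian simple group $S$, every proper subgroup of prime power index is maximal. If such a subgroup has index a power of $2$, then $S=\A_{2^a}$ or $S=\PSL_2(q)$ with $q$ a Mersenne prime, so that $|{\rm Out}(S)|=2$.
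\end{proposition}

\begin{proposition}[\cite{GGLV}]\label{cp}
A completely reducible subgroup of $\GL_n(p^f)$ has at most $(3n/2-1)/(p-1)$ composition factors of order $p$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{BP}}]\label{Full}
Let $T=RR'$, where $T$ is nonabelian simple and $R,R'$ are proper subgroups with $\pi(R)=\pi(R')=\pi(T)$. Then one of $R,R'$ has a simple subgroup $S$ of index at most $2$ such that $(T,S)$ is one of
\[(\A_6,\A_5),\quad(\M_{12},\M_{11}),\quad(\POm_8^+(2),\A_9),\quad(\POm_8^+(q),\Omega_7(q)),\]
or $(\Sp_4(q),\Sp_2(q^2))$ with $q\ge4$ even.
\end{proposition}

An {\it $s$-chain of index $k\ge2$} in a group $G$ is a sequence of finite subgroups $B_0\le B_1\le\cdots\le B_s$, together with an element $g\in G$, such that
\[|B_j:B_{j-1}|=k\quad\text{and}\quad B_j\cap B_j^g=B_{j-1}^g\qquad(1\le j\le s).\]
Then $B_j=\bigcap_{i=0}^{s-j}B_s^{g^{-i}}$, and $B_j^g\le B_{j+1}$ for $j<s$. Comparing orders gives the homogeneous factorizations
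\[B_{j+1}=B_jB_j^g\qquad(1\le j<s).\]
In particular $\l B_s,g\r=\l B_1,g\r$. The next lemma is a form of \cite[Lemma 2.2]{GX}. Here and in Sections 3 and 4, group actions need not be faithful.

\begin{lemma}\label{Chain}
Let $G$ be a finite group and $k\ge2$.
\begin{itemize}
\item[(a)] If there is a connected $(G,s)$-arc-transitive digraph of valency $k$, then $G$ has an $s$-chain of index $k$ with $G=\l B_1,g\r$.
\item[(b)] If $G$ has such a chain and $s\ge2$, then there is such a digraph with vertex stabilizer $B_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take an arc $v\to v^g$, put $v_i=v^{g^i}$, and let $B_j$ be the pointwise stabilizer of $v_{j-s},\dots,v_0$. Transitivity on $s$-arcs gives $|B_j:B_{j-1}|=k$, and connectedness gives $G=\l G_v,g\r$.

(b) Put $H=B_s$, and let $Hx\to Hy$ when $yx^{-1}\in HgH$. This relation is $G$-invariant, connected and irreflexive, and has valency $k$. There are $k^s$ walks of length $s$ ending at $H$. One of them has stabilizer $B_0$, of index $k^s$ in $H$. So $G$ is transitive on the walks of length $s$, and hence on those of length $2$. As $k\ge2$, some walk of length $2$ has distinct ends, and therefore all do. Thus the relation is antisymmetric.
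\end{proof}

We now pass to Sylow subgroups.

\begin{lemma}\label{Sylow}
Let $G$ be finite, let $\Ga$ be a $(G,s)$-arc-transitive digraph of valency $k$, and let $r$ be a prime dividing $k$. Then $G$ has an $s$-chain of index $k_r$ consisting of $r$-groups.
\end{lemma}

\begin{proof}
Take an arc $u\to v$. A Sylow $r$-subgroup of $G_{uv}$ lies in Sylow $r$-subgroups $P$ of $G_u$ and $P'$ of $G_v$. By Sylow's theorem there is $g\in G$ with $u^g=v$ and $P^g=P'$. Then $|P:P\cap P^g|=k_r$. Put $P_j=\bigcap_{i=0}^{s-j}P^{g^{-i}}$. We have $P_j\cap P_j^g=P_{j-1}^g$ and $|P_j:P_{j-1}|\le k_r$. On the other hand, $P_0$ fixes an $s$-arc ending at $u$, whose stabilizer has index $k^s$ in $G_u$. Hence $|P:P_0|\ge k_r^s$, and all the indices equal $k_r$.
\end{proof}

The last lemma of this section is known; see Glauberman \cite{Glauberman} and Maru\v si\v c and Nedela \cite{MN}. We include the short argument.

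\begin{lemma}\label{Two}
In an $s$-chain of index $2$, the group $B_s$ has an elementary abelian section of order $2^d$ with $d\ge2s/3$.
\end{lemma}

\begin{proof}
If $B_0^g\ne B_0$, then $B_0\cap B_0^{g^{-1}}$ extends the chain downwards by one term. So we may assume that $B_0^g=B_0$. Then $B_0$ is normal in $\l B_1,g\r$, and we may assume $B_0=1$. Let $B_1=\l a_0\r$ and $a_i=a_0^{g^i}$. For $0<j-i<s$, the group $\l a_{i+1},\dots,a_{j-1}\r$ is the intersection of two subgroups of index $2$ in $\l a_i,\dots,a_j\r$. It therefore contains $[a_i,a_j]$.

Let $d\le s$ be maximal such that $B_d$ is abelian, and suppose $d<s$. Then $c=[a_0,a_d]$ is a nonempty product of distinct $a_i$ with $0<i<d$. Let $u$ and $v$ be the least and greatest subscripts occurring. The element $a_{u+d}$ commutes with every factor of $c$ except $a_u$, so it does not commute with $c$. If $u+d<s$, then $a_d$ commutes with both $a_{u+d}$ and $[a_0,a_{u+d}]$. The three subgroups lemma then gives $[c,a_{u+d}]=1$, a contradiction. Hence $u\ge s-d$. The same argument with $a_{v-d}$ gives $v\le2d-s$. Since $u\le v$, we obtain $2s\le3d$.
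\end{proof}

\section{Valency not a power of the characteristic}

In this section and the next we work under the following hypothesis.

\begin{hypothesis}\label{Hypo}
Let $\KK$ be the algebraic closure of the field of prime order $p$, let $V=\KK^n$, and let $G$ be a finite irreducible subgroup of $\GL(V)$. Let $\Ga$ be a connected $(G,s)$-arc-transitive digraph of valency $k\ge2$.
\end{hypothesis}

We begin with a general observation. The rank of a finite abelian group is its minimal number of generators.

\begin{lemma}\label{Abelian}
Let $(P_0,\dots,P_s;g)$ be an $s$-chain of $r$-groups, and let $\ell\le s$. Suppose that $A_j\le P_j$ are abelian subgroups of rank at most $\ell$, with $A_j\le A_{j+1}$ and $A_j^g\le A_{j+1}$ for $j<s$. Then $A_{s-\ell}\le P_0$.
\end{lemma}

\begin{proof}
Let $C$ be the largest subgroup of $A_s$ normalized by $g$. Then $C\le P_0$. Put $E_j=\{x\in A_jC\mid x^r\in C\}$. Both $E_j$ and $E_j^g$ lie in $E_{j+1}$. So if $E_j=E_{j+1}$, then $g$ normalizes $E_j$, and $E_j=C$. Thus the groups $E_j/C$ increase strictly once they are nontrivial. As $|E_s/C|\le r^\ell$, it follows that $E_{s-\ell}=C$. Hence $A_{s-\ell}\le C$.
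\end{proof}

\begin{lemma}\label{Cross}
Suppose that Hypothesis~$\ref{Hypo}$ holds and $k$ is not a power of $p$.
\begin{itemize}
\item[(a)] If $G\le\SL(V)$ and $n=\ell+1$, then $s\le5\ell/2+1$.
\item[(b)] If $G$ lies in a connected symplectic or orthogonal group of rank $\ell$ with natural module $V$, then $s\le3\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\ne p$ be a prime dividing $k$, and take an $s$-chain $(P_0,\dots,P_s;g)$ as in Lemma~\ref{Sylow}. By \cite[II.5.16]{SS}, the $r$-group $P_s$ normalizes a maximal torus $\mathbf S$ of the connected classical group in question. The weight spaces of $\mathbf S$ on $V$ have dimension one. Put $(\omega,b)=(\ell+1,\ell+1)$ in case (a), and $(\omega,b)=(2\ell,\ell)$ in case (b). There are $\omega$ nonzero weights, and the Weyl group permutes them faithfully. Moreover, we may choose $b$ weights so that every nonzero weight is one of them up to sign.

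Assume first that $k_r=2$. Finite subgroups of $\mathbf S$ have rank at most $\ell$. So by Lemma~\ref{Sym}, every subgroup of $P_s$ is generated by at most $\ell+\omega/2$ elements. Lemma~\ref{Two} gives $s\le\frac32(\ell+\omega/2)$, which implies both assertions.

Assume now that $k_r\ge3$. Identify the group of $r$-power roots of unity in $\KK$ with a subgroup of $\mathbb R/\mathbb Z$, and put $\theta=(r-1)/(2r)$. Call an $r$-element {\it small} if all its eigenvalues lie in the open arc $(-\theta,\theta)$. Let $A_j$ be the subgroup generated by the small elements of $P_j$. Smallness is invariant under conjugation, so $A_j$ and $A_j^g$ lie in $A_{j+1}$.

If an element of $P_s$ is not in $\mathbf S$, then it has a cycle of length divisible by $r$ on the weight spaces. Its eigenvalues then include a whole coset of the subgroup of order $r$ in $\mathbb R/\mathbb Z$. An open arc of length $1-1/r$ contains no such coset. Hence $A_j\le\mathbf S$, and $A_j$ is abelian of rank at most $\ell$.

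The $b$ chosen weights embed $D=P_j\cap\mathbf S$ in $(\mathbb R/\mathbb Z)^b$. If the translates of the box $[0,\theta)^b$ by $x,y\in D$ meet, then $xy^{-1}$ is small. So the translates by coset representatives of $A_j$ in $D$ are disjoint, and comparing volumes gives $|D:A_j|\le\theta^{-b}$. Since $k_r\ge3$, we have $\theta^{-1}\le k_r$ and $r^{1/(r-1)}\le k_r^{1/2}$. By Lemma~\ref{Sym},
\[|P_j:A_j|\le(\omega!)_r\,\theta^{-b}\le k_r^{(\omega-1)/2+b}.\]

We may assume $s\ge\ell$. Lemma~\ref{Abelian} yields
\[k_r^{s-\ell}=|P_{s-\ell}:P_0|\le|P_{s-\ell}:A_{s-\ell}|.\]
Therefore $s\le\ell+b+(\omega-1)/2$. This equals $5\ell/2+1$ in case (a) and $3\ell-1/2$ in case (b).
\end{proof}

\section{Valency a power of the characteristic}

The aim of this section is the following bound.

\begin{lemma}\label{Defining}
Suppose that Hypothesis~$\ref{Hypo}$ holds and $k$ is a power of $p$. Then $s\le3n/2-1$.
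\end{lemma}

For a finite group $B$, let $\lambda(B)$ be the number of composition factors, counted with multiplicity, that have a proper subgroup of $p$-power index. Then $p^{\lambda(B)}\le|B|_p$, and $\lambda(B)=\lambda(N)+\lambda(B/N)$ for $N\unlhd B$. Consequently $\lambda(B)\le\sum\lambda(C_i)$ whenever $B$ is a subdirect product of groups $C_i$.

\begin{lemma}\label{Length}
If $B_0<B_1<\cdots<B_t=B$ and $|B:B_0|$ is a power of $p$, then $t\le\lambda(B)$.
\end{lemma}

\begin{proof}
Fix a composition series of $B$. For each of its factors $N/N^*$, the image of $B_j\cap N$ has $p$-power index in $N/N^*$. On passing from $B_j$ to $B_{j+1}$, the image grows in at least one factor. By Proposition~\ref{Gur}, it can grow at most once in any given factor, and only in a factor counted by $\lambda(B)$.
\end{proof}

\begin{lemma}\label{Irr}
If $B$ is a finite irreducible subgroup of $\GL_n(\KK)$, then $\lambda(B)\le3n/2-1$.
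\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The centre $Z$ of $B$ consists of scalars and has order prime to $p$, so $\lambda(B)=\lambda(B/Z)$. In particular, the inductive hypothesis also applies to irreducible projective groups.

Suppose that $B$ is imprimitive with $m\ge2$ blocks. The stabilizer of a block acts irreducibly on it, and the kernel of the action on the blocks is normal in this stabilizer. By induction and Lemma~\ref{Sym},
\[\lambda(B)\le m\Big(\frac{3n}{2m}-1\Big)+(m-1)=\frac{3n}2-1.\]

Now let $B$ be primitive, and let $N$ be minimal among its noncentral normal subgroups. By Clifford's theorem, $N$ is homogeneous. If $N$ is reducible, then $B$ preserves a tensor decomposition with factors of dimensions $a,b\ge2$. So $B/Z$ is a subdirect product of irreducible subgroups of $\PGL_a(\KK)$ and $\PGL_b(\KK)$. We are done by induction, as $a+b\le ab=n$. Thus we may assume that $N$ is irreducible. There are two possibilities.

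Assume first that $N$ is an $r$-group of symplectic type, where $r\ne p$. Then $n=r^a$, and $B/NZ$ embeds in $\Sp_{2a}(r)$. Hence
\[\lambda(B)\le\log_p\prod_{i=1}^a(r^{2i}-1)<a(a+1)\log_pr\le\frac{3r^a}2-1,\]
where for $r=2$ the last inequality uses $p\ge3$.

Assume next that $N$ is a central product of $t$ quasisimple groups, permuted transitively by $B$. Then $n=d^t$ with $d\ge2$, and $B$ permutes the corresponding tensor factors. If $t\ge2$, induction gives
\[\lambda(B)\le t(3d/2-1)+(t-1)\le3n/2-1.\]
If $t=1$, then $B/Z$ is almost simple, with socle $S$ say, and its other composition factors are cyclic. For $p$ odd, Proposition~\ref{cp} gives $\lambda(B)\le1+\frac12(3n/2-1)\le3n/2-1$. For $p=2$, either $\lambda(S)=0$ and Proposition~\ref{cp} gives the result, or $\lambda(B)\le2\le 3n/2-1$ by Proposition~\ref{Gur}.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{Defining}$]
Take a chain $(B_0,\dots,B_s;g)$ as in Lemma~\ref{Chain}(a), and put $Q_j=O_p(B_j)$. Let $P$ be a Sylow $p$-subgroup of $B_{j+1}$ containing $Q_j$. Since $k$ is a power of $p$, we have $B_{j+1}=B_jP$. Hence all $B_{j+1}$-conjugates of $Q_j$ lie in $P$, and so $Q_j\le Q_{j+1}$. In the same way $Q_j^g\le Q_{j+1}$.

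Let $W_j$ be the fixed space of $Q_j$. It is nonzero and $B_j$-invariant, and $W_{j+1}\le W_j\cap W_jg$. If $W_{j+1}=W_j$, then this space is invariant under $\l B_{j+1},g\r=G$, so it equals $V$. Therefore $W_j>W_{j+1}$ whenever $Q_{j+1}\ne1$.

If $Q_0\ne1$, this gives $s\le n-2$. Otherwise, let $t$ be maximal such that $Q_t=1$, and let $c$ be the composition length of $V$ as a $B_t$-module. The submodules $V=W_t>\cdots>W_s>0$ show that $s-t\le c-1$. Since $O_p(B_t)=1$, the group $B_t$ is a subdirect product of the $c$ irreducible groups that it induces on the composition factors of $V$. By Lemmas~\ref{Length} and \ref{Irr}, $t\le\lambda(B_t)\le3n/2-c$. Adding the two inequalities gives the result.
\end{proof}

\section{Constructions}

For a nondegenerate symplectic, unitary or orthogonal space $U$ over a finite field, let $I(U)$ denote $\Sp(U)$, $\SU(U)$ or $\Omega(U)$, respectively. If $U$ is a subspace of a larger space, then $I(U)$ acts trivially on $U^\perp$. We refer to \cite{Taylor} for standard facts on these groups.

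\begin{lemma}\label{Gen}
Let $V$ be a unitary or orthogonal space spanned by nondegenerate subspaces $U_1,\dots,U_c$, all containing the same hyperbolic pair $e,f$. If $I(V)$ and all $I(U_i)$ are quasisimple, then the groups $I(U_i)$ generate $I(V)$.
\end{lemma}

\begin{proof}
Let $R_e$ be the unipotent radical of the stabilizer of $\l e\r$ in $I(V)$. There is a natural epimorphism from $R_e$ to the additive group of $\l e,f\r^\perp$. Its kernel is trivial in the orthogonal case, and lies in $\SU(\l e,f\r)$ in the unitary case. The image of $R_e\cap I(U_i)$ is $U_i\cap\l e,f\r^\perp$, and these subspaces span $\l e,f\r^\perp$. So the group generated contains $R_e$, and likewise $R_f$. These opposite unipotent radicals generate $I(V)$.
\end{proof}

Our first construction uses commuting conjugates of one subgroup, an idea applied to cycles in symmetric groups in \cite{CLP}. For $X_1\le T$ and $g\in T$, write $X_i=X_1^{g^{i-1}}$ and consider the condition
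\begin{equation}\label{star}
\begin{gathered}
X_1\ne1,\qquad T=\l X_1,g\r,\\
H:=\l X_1,\dots,X_t\r=X_1\times\cdots\times X_t,\qquad H\cap X_{t+1}=1.
\end{gathered}
\end{equation}
When it holds, the groups $B_j=X_1\cdots X_j$ form a $t$-chain of index $|X_1|$.

\begin{lemma}\label{Exist}
Let $T$ be $\A_n$ or a classical simple group of dimension $n$, where $n\ge10$. Then \eqref{star} can be satisfied with $t\ge n/2-3$. If $T=\PSL_n(q)$, we may take $X_1$ elementary abelian of order $q$.
\end{lemma}

\begin{proof}
Choose an integer $d$ coprime to $n$ with $n/2-2\le d<n/2$. For classical groups we work in the quasisimple matrix group, and write $U_\alpha$ for the root subgroup of a root $\alpha$. In each such case below, $X_1,\dots,X_{t+1}$ involve distinct roots from one positive system. This gives $H\cap X_{t+1}=1$, and shows that \eqref{star} passes to the quotient by the centre.

\vskip0.1in
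\noindent\underline{Alternating groups.} Let $g=(1,\dots,n)$ if $n$ is odd, and $g=(1,\dots,d)(d+1,\dots,n)$ if $n$ is even. Then $g\in\A_n$. Put $c_i=(1,d+1)^{g^{i-1}}$ and $X_1=\l c_1c_2\r$. The transpositions $c_i$ are the edges of an $n$-cycle or of a spanning complete bipartite graph, so they generate $\Sy_n$. As $\l X_1,g\r$ contains all products $c_ic_j$, it equals $\A_n$. Since $c_1,\dots,c_d$ are disjoint, we may take $t=d-1$. Here $X_{t+1}\not\le H$, for otherwise $H$ would be normal in $\A_n$.

\vskip0.1in
\noindent\underline{Linear groups.} Let $g\in\SL_n(q)$ be a monomial matrix inducing $(1,\dots,n)$, and let $X_i=U_{\eps_i-\eps_{i+d}}$, with subscripts modulo $n$. These groups generate $\SL_n(q)$ because $d$ is coprime to $n$. The groups $X_1,\dots,X_d$ generate their direct product, so we may take $t=d$.

\vskip0.1in
\noindent\underline{Remaining groups.} Let $V$ be the natural module. Put $m=\lfloor(n-1)/2\rfloor$ in the orthogonal case, and $m=\lfloor n/2\rfloor$ otherwise. Write $V=V_0\perp V_1$, where $V_0$ has a hyperbolic basis $e_1,\dots,e_m,f_1,\dots,f_m$. Then $m\ge4$ and $\dim V_1\le2$. The relative root system of $I(V_0)$ has type $D_m$ in the orthogonal case and $C_m$ otherwise, with $\eps_i$ the weight of $e_i$. For $1\le i\le t$ define
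\[\begin{array}{lll}
X_i=U_{\eps_i+\eps_{i+1}}U_{\eps_i+\eps_{i+2}},&t=m-2,&\text{in type }D_m,\\
X_i=U_{2\eps_i}U_{\eps_i+\eps_{i+1}},&t=m-1,&\text{in type }C_m.
\end{array}\]
These groups lie in the abelian unipotent radical of the stabilizer of $\l e_1,\dots,e_m\r$ in $I(V_0)$, and they generate their direct product.

Let $\tau$ be a reflection of $V_1$ in the orthogonal case, and the identity otherwise. Take an isometry $g_0$ which acts as $\tau$ on $V_1$ and satisfies
\[e_i\mapsto e_{i+1},\quad f_i\mapsto f_{i+1}\quad(i<m),\qquad\l e_m\r\mapsto\l f_1\r,\quad\l f_m\r\mapsto\l e_1\r.\]
In the orthogonal case $g_0$ is a product of an even number of reflections. Rescaling the images of $e_m$ and $f_m$ adjusts the spinor norm, or the determinant in the unitary case. So we may assume $g_0\in I(V)$.

Choose $x\in V_1$ with $V_1=\l x,x\tau\r$. There is $u$ in the unipotent radical of the stabilizer of $\l f_1\r$ which fixes $e_i,f_i$ for $i\ge2$ and maps $e_1$ into $e_1+x+\l f_1\r$. Put $g=g_0u$. Then $X_i^g=X_{i+1}$ for $i<t$. The group $X_t^g$ is $U_{\eps_{m-1}+\eps_m}U_{\eps_{m-1}-\eps_1}$ or $U_{2\eps_m}U_{\eps_m-\eps_1}$, so all roots involved are positive for the ordering $\eps_m>\cdots>\eps_1>0$.

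Let $K=\l X_1,g\r$. Since $g^m$ maps each $\l e_i\r$ to $\l f_i\r$, the group $K$ contains $U_\alpha$ and $U_{-\alpha}$ for each root $\alpha$ involved in $X_1,\dots,X_t$. The reflections in these roots generate the Weyl group, and every root length occurs among them. Hence $K$ contains all root subgroups of $I(V_0)$, and so $I(V_0)\le K$. If $V_1=0$, we are done. Otherwise $V_0$, $V_0g$ and $V_0g^2$ all contain $e_m$ and $f_m$, and their sum is $V_0+\l x,x\tau\r=V$. Thus $K=I(V)$ by Lemma~\ref{Gen}.
\end{proof}

The second construction has a nonabelian vertex stabilizer, the direct product of $\ell$ dihedral groups of order $8$.

\begin{lemma}\label{Sharp}
Let $\ell\ge1$, let $p\equiv1\pmod{16}$ be prime, and let $T=\Omega_{2\ell+1}(p)$. Then $T$ has a $3\ell$-chain of index $2$ with $T=\l B_1,g\r$.
\end{lemma}

\begin{proof}
Let $V$ have orthonormal basis $e_0,\dots,e_{2\ell}$, put $e_{2\ell+1}=e_0$, and write $\rho(v)$ for the reflection in $v$. Since $\mathbb F_p$ contains a primitive $16$th root of unity, $-1$, $2$ and $2\pm\sqrt2$ are squares. Define a second orthonormal basis by $f_0=e_0$ and
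\[f_{2t-1}=(e_{2t-1}+e_{2t})/\sqrt2,\qquad f_{2t}=(e_{2t-1}-e_{2t})/\sqrt2\qquad(1\le t\le\ell).\]
For $1\le t\le\ell$ put
\begin{align*}
a_t&=\rho(e_{2t})\rho(e_{2t+1}),\\
a_{\ell+t}&=\rho(e_{2t-1})\rho(e_{2t})=\rho(f_{2t-1})\rho(f_{2t}),\\
a_{2\ell+t}&=\rho(f_{2t-2})\rho(f_{2t-1}).
\end{align*}
Let $g$ be the isometry given by
\[e_i\mapsto e_{i+2}\quad(1\le i\le2\ell-1),\qquad e_{2\ell}\mapsto f_1,\qquad e_0\mapsto\pm f_2,\]
with the sign chosen so that $\det g=1$. Then $g$ is the product of a signed permutation matrix and $\rho(e_1-f_1)$. So it is a product of reflections in vectors of norm $1$, $2$ or $2-\sqrt2$. Hence $g\in T$, and also all $a_i\in T$. We have
\begin{equation}\label{fg}
\begin{gathered}
f_ig=\pm f_{i+2}\quad(0\le i\le2\ell-2),\\
f_{2\ell-1}g=(f_0+f_1)/\sqrt2,\qquad f_{2\ell}g=(f_0-f_1)/\sqrt2.
\end{gathered}
\end{equation}
It follows that $a_i^g=a_{i+1}$ for $1\le i<3\ell$.

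Put $B_j=\l a_1,\dots,a_j\r$ and $\Pi_t=\l e_{2t-1},e_{2t}\r$. Each $a_i$ has determinant $1$ and acts on each $\Pi_t$ as a signed permutation matrix. Hence $|B_{3\ell}|\le8^\ell$. The elements $a_1,\dots,a_{2\ell}$ form a basis of the group of diagonal isometries of determinant $1$. Further, $a_{2\ell+t}$ is not diagonal on $\Pi_t$, whereas all earlier $a_i$ are. So the $B_j$ increase strictly, and therefore $|B_j|=2^j$ for all $j\le3\ell$.

Let $K=\l a_1,g\r$ and $L=K\times\l-1\r$. We claim that $K=T$. As $\dim V$ is odd, $L$ contains every $\rho(e_i)$. Using $a_{\ell+1},\dots,a_{3\ell}$, we see in the same way that it contains every $\rho(f_i)$. So $L$ contains the reflections in
\[e_{2t}=(f_{2t-1}-f_{2t})/\sqrt2\quad\text{and}\quad f_{2\ell}g^t=(\pm f_{2t-2}\pm f_{2t-1})/\sqrt2\]
for $1\le t\le\ell$. Consequently it contains the group $W$ of all signed permutations of $f_0,\dots,f_{2\ell}$. By \eqref{fg}, it also contains $\rho(w)$, where
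\[w=f_{2\ell}g^{\ell+1}=\pm f_{2\ell}/\sqrt2\pm(f_0+f_1)/2.\]
Since $w$ has three nonzero coordinates, $\rho(w)\notin W$.

Put $U=\l f_0,f_1,f_{2\ell}\r$. Then $K\cap\SO(U)$ properly contains $W\cap\SO(U)\cong\Sy_4$. By Dickson's list of the subgroups of $\SO(U)\cong\PGL_2(p)$, we get $\Omega(U)\le K$. Conjugating by $W$ shows that $K$ contains $\Omega(\l f_0,f_1,f_j\r)$ for all $j\ge2$. The plane $\l f_0,f_1\r$ is hyperbolic, so $K=T$ by Lemma~\ref{Gen}.

Finally, $B_j^g\ne B_j$ for $1\le j\le3\ell$, as otherwise $B_j$ would be normal in $T$. Hence $B_j\cap B_j^g=B_{j-1}^g$, and the $B_j$ form the required chain.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm-1}]
A directed cycle has cyclic automorphism group, so the valency $k$ of $\Ga$ is at least $2$.

(a) The number $k^s$ divides $n!$. If $k_r\ge3$ for some prime $r$, then Lemma~\ref{Sym} gives $s\le(n-1)/2$. Otherwise $k=2$, and Lemmas~\ref{Sylow}, \ref{Two} and \ref{Sym} give $2s/3\le n/2$.

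(b) Let the quasisimple classical group covering $T$ act on $\Ga$ through $T$, regarding $\Omega_{2\ell+1}(2^f)$ as a symplectic group. Then Hypothesis~\ref{Hypo} holds with $n\le2\ell+1$. By Lemmas~\ref{Cross} and \ref{Defining}, $s$ is at most one of $5\ell/2+1$, $3\ell$ and $3\ell+1/2$. As $s$ is an integer, $s\le3\ell$. The examples with equality are given by Lemmas~\ref{Sharp} and \ref{Chain}(b).

(c) The preimage of $T$ in $\SL_d(\KK)$ satisfies Hypothesis~\ref{Hypo}. Lemmas~\ref{Cross}(a) and \ref{Defining} give $s\le(5d-3)/2$. For exceptional groups we may take $d\le248$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm-2} and Corollary~\ref{Cor}]
Theorem~\ref{Thm-2} follows from Lemmas~\ref{Exist} and \ref{Chain}(b). A transitive simple group is quasiprimitive, so the condition in Corollary~\ref{Cor} is sufficient. Conversely, let $G$ be vertex-quasiprimitive with socle $T$, and $s$-arc-transitive with $s\ge2$. A vertex-transitive normal subgroup of $G$ is $(s-1)$-arc-transitive \cite[Corollary 2.11]{GX}. Thus Theorem~\ref{Thm-1} applies to $T$ with $s-1$ in place of $s$. The sporadic groups are finite in number and satisfy $2^{s-1}\le|T|$. So the condition is necessary.
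\end{proof}

\section{Product and diagonal types}

Let $G$ be a quasiprimitive group whose socle $N$ is a nonabelian, nonsimple minimal normal subgroup, with simple factors isomorphic to $T$. Let $u$ be a point with $N_u\ne1$. If the projections of $N_u$ to the simple factors are proper, then $G$ has type PA. Otherwise
\begin{equation}\label{diag}
N=N_1\times\cdots\times N_m\quad\text{and}\quad N_u=D_1\times\cdots\times D_m,
\end{equation}
where each $N_i$ is a product of simple factors and $D_i\cong T$ is a full diagonal subgroup of $N_i$. The type is then SD if $m=1$ and CD if $m>1$, and $G_u$ permutes the $D_i$ transitively.

The next lemma adapts the projection argument of \cite[Lemma 3.5]{GLX} and \cite[Section 4]{PWY}.

\begin{lemma}\label{Exact}
Let $T$ be nonabelian simple, and let $T^m=AB$ with $A\cong B$. Suppose that some group of automorphisms of $T^m$ normalizes $A$ and $B$ and is transitive on the simple factors. Then $A\cap B\ne1$.
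\end{lemma}

\begin{proof}
Suppose that $A\cap B=1$, so that $|A|^2=|T|^m$. Let $R$ and $R'$ be the projections of $A$ and $B$ to the first factor. Then $T=RR'$. All projections of $A$ are isomorphic, so $|A|$ divides $|R|^m$. Thus $\pi(R)=\pi(T)$, and likewise $\pi(R')=\pi(T)$.

Assume first that $R=T$. Then $A$ is a direct product of full diagonal subgroups, whose supports partition the factors into sets of equal size. As $|A|^2=|T|^m$, these sets form a perfect matching. Since $B\cong T^{m/2}$, we also have $R'=T$, and $B$ gives a second perfect matching. Take a cycle in the union of the two matchings, counting a common edge as a cycle of length two. The elements of $A\cap B$ supported on this cycle correspond to the fixed points of an automorphism of $T$. Every automorphism of $T$ has a nontrivial fixed point \cite{Rowley}, a contradiction. By symmetry $R'\ne T$.

So Proposition~\ref{Full} applies, and we may assume that $R$ contains the subgroup $S$ given there. Then $A$ has a subgroup of $2$-power index which is a subdirect product of copies of $S$, and hence isomorphic to $S^c$ for some $c$. Therefore
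\[|S|_r^{2c}=|T|_r^m\quad\text{for every odd prime }r.\]
In each of the five cases, some odd prime divides $|T|$ but not $|T:S|$. We may take, respectively, $5$, $11$, $7$, a primitive prime divisor of $q^3-1$, and a prime divisor of $q^2+1$. This forces $2c=m$, so $|T:S|$ is a power of $2$. But the five indices are $6$, $12$, $960$, $q^3(q^4-1)/(2,q-1)$ and $q^2(q^2-1)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm-3}]
Let $T=\PSL_n(4)$ with $n\ge2s+6$. By Lemma~\ref{Exist}, condition \eqref{star} holds with $|X_1|=4$ and $t\ge s$. Choose $Z_1\le X_1$ of order $2$. In $G=T\wr\Sy_m$ put $\hat g=(g,\dots,g)$ and
\[Y_1=\{(x_1,\dots,x_m)\in X_1^m\mid x_1\cdots x_m\in Z_1\},\qquad Y_i=Y_1^{\hat g^{i-1}}.\]
The top group $\Sy_m$ centralizes $\hat g$ and normalizes each $Y_i$. By \eqref{star}, the groups $B_j=Y_1\cdots Y_j\Sy_m$ form a $t$-chain with respect to $\hat g$. The subgroup $\l Y_1,\hat g\r$ of $N=T^m$ projects onto each simple factor and meets each nontrivially, so it equals $N$. Lemma~\ref{Chain}(b) now gives a connected $(G,s)$-arc-transitive digraph with vertex stabilizer $B_t$.

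Since $N$ is the unique minimal normal subgroup of $G$ and $G=NB_t$, the action is faithful and quasiprimitive. The stabilizer $Y_1\cdots Y_t$ in $N$ projects onto $H<T$ in each factor, so the type is PA. This stabilizer has index $2^t$ in $H^m$. In a product action on $V_0^m$ it would be the direct product of its projections, so the action is not of that form.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm-4}]
Let $\Delta'$ be the other part. The product of the kernels of $G^+$ on $\Delta$ and on $\Delta'$ is normal in $G$. If the kernel on $\Delta$ were nontrivial, it would therefore be transitive on $\Delta'$. A vertex of $\Delta$ would then have all of $\Delta'$ as both in-neighbours and out-neighbours, which is impossible. So $G^+$ is faithful on $\Delta$.

Suppose that $G^+$ has type SD or CD. Let $N=\soc(G^+)$, a normal subgroup of $G$. Take a $2$-arc $u\to v\to w$ with $u\in\Delta$, and use the notation of \eqref{diag}. Choose $h=h_1\cdots h_m$, with $h_i\in N_i$, such that $u^h=w$. Multiplying $h$ on the left by an element of $N_u$, we may assume that each $h_i$ has trivial first coordinate. If $x$ and $x^{h_i}$ both lie in $D_i$, then they have the same first coordinate, and so are equal. Hence $h$ centralizes $E=N_u\cap N_u^h=N_{uw}$.

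Since $u\to v\to w\to v^h\to w^h$ is a $4$-arc, we have
\begin{equation}\label{four}
G_w=G_{uvw}\,G_{uvw}^h.
\end{equation}
Both factors normalize $E=E^h$, so $E\unlhd G_w$. As $N_w$ is a minimal normal subgroup of $G_w$, either $E=1$ or $E=N_w$. In the second case $h$ centralizes a subdirect subgroup of $N$. Then $h=1$ and $u=w$, contrary to antisymmetry. Thus $N_{uw}=1$.

The two factors in \eqref{four} have the same image modulo $N$, so $G^+=NG_w=NG_{uvw}$. Hence $N$ is transitive on the $2$-arcs starting in $\Delta$, and therefore
\[T^m\cong N_v=N_{uv}N_{vw}.\]
These two factors are conjugate in $G$, and both are normalized by $G_{uvw}$. Since $G_v=N_vG_{uvw}$, the group $G_{uvw}$ is transitive on the simple factors of $N_v$. However, $N_{uv}\cap N_{vw}\le N_{uw}=1$, which contradicts Lemma~\ref{Exact}.
\end{proof}

\end{document}
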